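\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sphere}{\mathbb{S}^{d-1}}
\newcommand{\sod}{\mathrm{SO}(d)}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nml}{\mathbf{n}}
\newcommand{\mix}{\mathfrak{m}}
\newcommand{\uuu}{\mathfrak{u}}
\newcommand{\pb}{\mathfrak{B}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Convergence to infinite energy equilibria]{A short proof of convergence to
infinite energy equilibria for inelastic homogeneous Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
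Bassetti, Ladelli and Matthes proved, for a class of kinetic equations containing the
inelastic Maxwell model, that solutions starting in the normal domain of attraction of a
possibly anisotropic $\alpha$-stable law converge to a scale mixture of radially symmetric
stable laws. We give a short analytic proof, valid in every dimension $d\ge2$ and under
weaker hypotheses. The leading term of the characteristic function at the origin obeys a
linear equation, which averages it over all directions. A Gronwall inequality, restarted at
a late time, then gives convergence at every frequency. No probabilistic representation of
the solution is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
The subject of this paper is the behaviour for large times of probability measures $\mu(t)$
on $\R^d$, $d\ge2$, that solve
\begin{equation}\label{boltz}
  \partial_t\mu(t)+\mu(t)=Q_+(\mu(t),\mu(t)),\qquad \mu(0)=\mu_0 .
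\end{equation}
The guiding example is the gas of inelastic Maxwell molecules with cut-off \cite{BCarG}.
There $Q_+(\mu,\mu)$ is the law of
\begin{equation}\label{rule}
  v'=\frac{v+v_*}2+\frac\delta2(v-v_*)+\frac{1-\delta}2|v-v_*|\,\nml ,
\end{equation}
where $\delta\in(0,1/2)$, the velocities $v,v_*$ are independent with law $\mu$, and,
given $v$ and $v_*$, the unit vector $\nml$ has law
$\mathfrak b\big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\big)\uuu(\dn\sigma)$.
Here $\uuu$ is the uniform probability on $\sphere$, and the cross section
$\mathfrak b\ge0$ is normalized so that this law has mass one.

Following \cite{BLM}, we treat all models for which the characteristic function
$f(t,\xi)=\int e^{i\xi\cdot v}\mu(t;\dn v)$ satisfies
\begin{equation}\label{fourier}
  \partial_tf+f=Q[f],\qquad Q[f](\xi)=\E\big[f(\xi^-)f(\xi^+)\big].
\end{equation}
The random frequencies $\xi^\pm$ are built from random numbers $r^\pm\ge0$, random
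rotations $R^\pm\in\sod$ and the unit vector $\ee=(0,\dots,0,1)$:
\begin{equation}\label{xipm}
  \xi^\pm=\rho\,r^\pm OR^\pm\ee\qquad\text{for }\xi=\rho\,O\ee,\quad\rho\ge0,\ O\in\sod .
\end{equation}

\subsection*{Notice}
The \emph{normal domain of attraction} (NDA) of a stable law enters only through its
classical description by tails, which is stated in Appendix \ref{app}.

\subsection{Related results}
We recall the work that is closest to ours in result or in method.
\begin{itemize}
\item \emph{Isotropic behaviour at the origin.}
  Bobylev, Cercignani and Gamba \cite{BCG} bounded the difference of two solutions of a
  Maxwell-type equation pointwise by the linearized semigroup, and deduced the asymptotics
  of radial solutions. Cannone and Karch \cite{CK} treated elastic collisions and data for
  which $(1-\hat\mu_0(\xi))/|\xi|^\alpha$ has a limit at the origin.
\item \emph{Anisotropic solutions of finite energy.}
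  Bobylev, Nota and Vel\'azquez \cite{BNV} combined the bound of \cite{BCG} with the linear
  equation for the second moments to study a Maxwell gas under deformation.
  See \cite{Kepka,CCDL} for non-cutoff and inelastic versions.
\item \emph{Anisotropic solutions of infinite energy.}
  The theorem that we reprove is due to Bassetti, Ladelli and Matthes \cite{BLM}, and
  theirs is the only proof we know. It represents the solution by random trees, extending
  \cite{DR}, and proves a limit theorem for random functions on $\sod$ by means of a
  Fourier metric for their laws and a spectral gap estimate. It then passes to a Skorohod
  representation and verifies the conditions of the central limit theorem pathwise.
\item \emph{Classification of equilibria.}
  For $d=3$ and $\alpha\ne1$, Mentemeier and Verovkin \cite{MV} used branching random
  walks to describe all stationary solutions with tails of order at most $s^{-\alpha}$.
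\end{itemize}

\subsection{Results and method}
The general result is Theorem \ref{thm.main}. For the collision rule \eqref{rule} it reads
as follows.

\begin{theorem}\label{thm.maxwell}
For inelastic Maxwell molecules there are an exponent $\alpha\in(1,2)$ and a probability
measure $\mix$ on $[0,\infty)$ such that the laws $\mu^c_\infty$, $c>0$, given by
\[
  \hat\mu^c_\infty(\xi)=\int_{[0,\infty)}e^{-cu|\xi|^\alpha}\mix(\dn u)
\]
are stationary solutions of \eqref{boltz}. If $\mu_0$ is centered and lies in the NDA of an
$\alpha$-stable law, then $\mu(t)$ converges weakly to one of them. No other centered
stationary solution lies in such an NDA.
\end{theorem}

It is suggested in \cite{BLM} that direct estimates on the Fourier transform need data that
are isotropic at the origin. We show that the equation creates this isotropy by itself.
Let $S_t$ be the semigroup obtained by linearizing \eqref{fourier} at $f\equiv1$. It
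preserves $|\xi|^\alpha$ and damps a higher power $|\xi|^\beta$. The proof rests on three
facts.
\begin{enumerate}
\item Two solutions satisfy $|f(t)-g(t)|\le S_t|f(0)-g(0)|$.
\item Uniformly in time, $1-f(t)=S_t(1-f(0))+O(|\xi|^\beta)$.
\item As $t\to\infty$, $S_t$ turns $|\xi|^\alpha\psi(\xi/|\xi|)$ into $c|\xi|^\alpha$,
  where $c$ is the mean of $\psi$.
\end{enumerate}
By the last two facts, $f(t)$ differs from $\hat\mu_\infty^c$ at a late time $t$ by a small
multiple of $|\xi|^\alpha$ plus a bounded multiple of $|\xi|^\beta$. By the first, at time
$2t$ the second error is small too.

The first fact is from \cite{BCG}. The plan of letting the leading term relax and then
restarting the comparison follows the finite energy argument of \cite{BNV}, where that term
is a quadratic form. The third fact is a continuous time version of the theorem of Kawada
and It\^o \cite{KI}, for the random walk on $\sod$ that was identified in \cite{BLM}.
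Our contribution is to see that these tools suffice, once the angular profile $\psi$ takes
the place of the second moments. All three facts are proved below, and no result of
\cite{BLM} is used.

\subsection{Plan of the paper}
Section \ref{sec.general} contains the hypotheses and the main theorem, and Section
\ref{sec.maxwell} checks the hypotheses for Maxwell molecules. The three facts are
established in Section \ref{sec.semigroup} and combined in Section \ref{sec.proof}.
The Appendix gives the standard expansion of $\hat\mu_0$ at the origin.

\section{The general kinetic model}\label{sec.general}

\subsection{Notations}
Inequalities between functions on $\R^d$ are meant pointwise, and $|\xi|^s$ also denotes
the function $\xi\mapsto|\xi|^s$. Stable laws are not point masses, but they need not be
full. We put $\CS(s)=\E[(r^-)^s+(r^+)^s]-1$, and we often use that
\begin{equation}\label{product}
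  |xy-x'y'|\le|x-x'|+|y-y'|\qquad\text{if }|x|,|y|,|x'|,|y'|\le1 .
\end{equation}

\subsection{Hypotheses and main result}
We assume the following.
\begin{itemize}
\item[(H1)] \emph{The joint law of $(\xi^-,\xi^+)$ in \eqref{xipm} depends only on $\xi$,
  and not on the choice of $O$.}
\item[(H2)] \emph{$\CS(\alpha)=0$ and $\CS(\alpha\gamma)<0$ for some $\alpha\in(0,2)$ and
  $\gamma>1$.}
\item[(H3)] \emph{No proper closed subgroup of $\sod$ carries the probability measure}
  \[
    \pb(D)=\E\big[(r^-)^\alpha\one_D(R^-)+(r^+)^\alpha\one_D(R^+)\big].
  \]
\end{itemize}
Since $\CS$ is convex, we can decrease $\gamma$ so that $1<\gamma<2$. We fix
\[
  \beta=\alpha\gamma\in(\alpha,2\alpha),\qquad\kappa=-\CS(\beta)>0 .
\]
As in \cite{BLM}, problem \eqref{boltz} presupposes that $Q$ maps characteristic functions
to characteristic functions (compare \cite[Remark 3.2]{MV}). We use this only to interpret
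$f(t)$ as a measure.

The equilibria are built from the classical fixed point of the smoothing transformation
\cite{DL}. For completeness we include the usual contraction argument.

\begin{proposition}\label{prop.mix}
There is exactly one probability measure $\mix$ on $[0,\infty)$ with mean one whose Laplace
transform satisfies $M(s)=\E\big[M((r^-)^\alpha s)\,M((r^+)^\alpha s)\big]$.
Moreover, $|M(s)-1+s|\le Cs^\gamma$ for all $s\ge0$.
\end{proposition}

\begin{proof}
Write $TM$ for the right-hand side. The map $T$ acts on Laplace transforms of probability
measures. By \eqref{product}, a bound $|M-\tilde M|\le as+bs^\gamma$ implies
$|TM-T\tilde M|\le as+(1-\kappa)bs^\gamma$. Let $M_0(s)=e^{-s}$. Then $TM_0(s)=\E e^{-sW}$,
where $W=(r^-)^\alpha+(r^+)^\alpha$ has mean one and $\E W^\gamma<\infty$. Since
$0\le e^{-x}-1+x\le x^\gamma$, we have $|TM_0-M_0|\le bs^\gamma$ for some $b$. Hence
$T^nM_0$ converges to a fixed point $M$ with $|M-M_0|\le bs^\gamma/\kappa$. By the
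continuity theorem, $M$ is the Laplace transform of a probability measure, whose mean is
$-M'(0)=1$. Two fixed points with mean one differ by at most $\eps s+b_\eps s^\gamma$ for
every $\eps>0$, and iterating $T$ shows that they coincide.
\end{proof}

For $c\ge0$ let $\mu^c_\infty$ be the mixture of symmetric stable laws with characteristic
function
\[
  \Phi_c(\xi)=M(c|\xi|^\alpha)=\int_{[0,\infty)}e^{-cu|\xi|^\alpha}\mix(\dn u).
\]
It is stationary because $|\xi^\pm|=r^\pm|\xi|$, and Proposition \ref{prop.mix} gives
\begin{equation}\label{Phi}
  \big|1-\Phi_c-c|\xi|^\alpha\big|\le Cc^\gamma|\xi|^\beta .
\end{equation}
Thus $\Phi_c(n^{-1/\alpha}\xi)^n\to e^{-c|\xi|^\alpha}$. For $c>0$, the symmetric law
$\mu_\infty^c$ therefore lies in the NDA of an $\alpha$-stable law.

\begin{theorem}\label{thm.main}
Assume {\rm(H1)--(H3)}, and let $\mu_0$ lie in the NDA of an $\alpha$-stable law with
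L\'evy measure $\phi$. For $\alpha>1$ suppose that $\mu_0$ is centered. For $\alpha=1$
suppose that, for some $\gamma_0\in\R^d$,
\begin{equation}\label{alpha1}
  \lim_{s\to\infty}\ \sup_{\sigma\in\sphere}
  \Big|\int_{-s<\sigma\cdot v\le s}\sigma\cdot v\,\mu_0(\dn v)-\sigma\cdot\gamma_0\Big|=0 .
\end{equation}
Then the unique solution $\mu(t)$ of \eqref{boltz} converges weakly to $\mu^c_\infty$ as
$t\to\infty$, where
\begin{equation}\label{c}
  c=\frac{\pi}{\Gamma(\alpha)\sin(\pi\alpha/2)}
  \int_{\sphere}\phi\{y:\,y\cdot\sigma>1\}\,\uuu(\dn\sigma).
\end{equation}
In fact, $\sup_{\xi\ne0}|\hat\mu(t;\xi)-\Phi_c(\xi)|/|\xi|^\alpha\to0$.

Furthermore, every stationary solution that lies in the NDA of an $\alpha$-stable law, and
is centered if $\alpha>1$, is one of the $\mu_\infty^c$.
\end{theorem}

\begin{remark}
This contains Theorem 3 of the 2013 arXiv version of \cite{BLM}, with two necessary
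corrections to its wording.
\begin{itemize}
\item[(a)] Our hypotheses are weaker. In \cite{BLM} the stable law is full, (H2) contains a
  further condition, and both summands of $\pb$ are non-singular with respect to the Haar
  measure. The last assumption implies (H3): a closed subgroup of positive Haar measure has
  finite index, so it is open and equals the connected group $\sod$.
\item[(b)] The factor $\pi$ in \eqref{c} is missing there. To see that it is needed, take
  $\alpha=1$ and $\mu_0=\mu^1_\infty$, so that $c$ must be $1$. The attracting law has
  standard Cauchy projections, whence $\phi\{y:y\cdot\sigma>1\}=1/\pi$.
\item[(c)] Centering is not repeated there in the assertion on stationary solutions. It
  cannot be omitted, since for Maxwell molecules all translates of $\mu_\infty^c$ are
  stationary; see Section \ref{sec.maxwell}.
\end{itemize}
\end{remark}

\subsection{The linearized equation}
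Let $\CX$ be the Banach space of continuous functions $h:\R^d\to\mathbb C$ with finite norm
$\sup|h|/(1+|\xi|^\beta)$. Define
\[
  Lh(\xi)=\E\big[h(\xi^-)+h(\xi^+)\big],\qquad
  S_t=e^{t(L-1)}=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}L^n .
\]
The function $Lh$ is well defined by (H1). It is continuous by dominated convergence in
the variables $(\rho,O)$. We have $L|\xi|^s=(1+\CS(s))|\xi|^s$ for $0\le s\le\beta$. So $L$
and $S_t$ are bounded positive operators on $\CX$, and
\begin{equation}\label{decay}
  |h|\le a|\xi|^\alpha+b|\xi|^\beta\quad\Longrightarrow\quad
  |S_th|\le S_t|h|\le a|\xi|^\alpha+be^{-\kappa t}|\xi|^\beta .
\end{equation}
For $w=1-f$, equation \eqref{fourier} becomes
\begin{equation}\label{weq}
  \partial_tw=(L-1)w-Q[w].
\end{equation}
Since $\E[(r^-r^+)^{\beta/2}]\le\frac12\E[(r^-)^\beta+(r^+)^\beta]\le1$, the quadratic term
obeys
\begin{equation}\label{quad}
  |w|\le A|\xi|^{\beta/2}\quad\Longrightarrow\quad|Q[w]|\le A^2|\xi|^\beta .
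\end{equation}

By a \emph{solution} of \eqref{fourier} we mean a curve $f$ in the closed unit ball of
$C_b(\R^d)$ with
\begin{equation}\label{mild}
  f(t)=e^{-t}f_0+\int_0^te^{s-t}Q[f(s)]\,\dn s .
\end{equation}
The map $Q$ preserves this ball, and \eqref{product} gives $|Q[f]-Q[g]|\le L|f-g|$. In
particular, $Q$ is $2$-Lipschitz on the ball. Picard iteration therefore yields a unique
global solution, which is $C^1$ in $t$ with values in $C_b(\R^d)$. If $f_0=\hat\mu_0$, the
iterates are mixtures of characteristic functions, so their limit $f(t)$ is the
characteristic function of a probability measure $\mu(t)$.

\section{Inelastic Maxwell molecules as an example}\label{sec.maxwell}

This section deduces Theorem \ref{thm.maxwell} from Theorem \ref{thm.main}. For the rule
\eqref{rule}, Bobylev's identity \cite{BCarG} states that \eqref{fourier} holds with
\[
  \xi^-=\frac{1-\delta}2\big(\xi-|\xi|\nml\big),\qquad\xi^+=\xi-\xi^-,
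\]
where $\nml$ has law $\mathfrak b(\sigma\cdot\xi/|\xi|)\uuu(\dn\sigma)$. As
$\xi^-+\xi^+=\xi$, translates of stationary solutions are stationary.

Let $\nml$ and $Y^\pm$ be these vectors for $\xi=\ee$, and put $r^\pm=|Y^\pm|$, which is
positive almost surely. Given $\nml$, choose $R^\pm$ uniformly among the rotations that
send $\ee$ to $Y^\pm/r^\pm$. The vector $O\nml$ has law
$\mathfrak b(\sigma\cdot O\ee)\uuu(\dn\sigma)$, which gives \eqref{xipm} in law, and (H1).

The triangle inequality and a direct computation show that, almost surely,
\[
  r^-+r^+>1,\qquad(r^-)^2+(r^+)^2=1-\delta(1-\delta)(1-\nml\cdot\ee)<1 .
\]
Hence $\CS$ is continuous and strictly decreasing, with $\CS(1)>0>\CS(2)$. So (H2) holds
for a unique $\alpha$, and $1<\alpha<2$.

Finally, $\nml\mapsto\omega=Y^-/r^-$ is a diffeomorphism from $\sphere\setminus\{\ee\}$
onto an open hemisphere, with inverse $\nml=\ee-2(\ee\cdot\omega)\omega$. Thus $\omega$ has
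a density $p$ with respect to $\uuu$, and $R^-$ has the density $R\mapsto p(R\ee)$ with
respect to the Haar measure. No Haar null set carries $\pb$, and (H3) follows.

\section{Study of the linearized semigroup}\label{sec.semigroup}

\subsection{Comparison of solutions}
The first lemma is \cite[Theorem 5.2]{BCG} in the present setting.

\begin{lemma}\label{lem.compare}
Any two solutions of \eqref{fourier} satisfy $|f(t)-g(t)|\le S_t|f_0-g_0|$.
\end{lemma}

\begin{proof}
By \eqref{mild}, the function $U(t)=e^t|f(t)-g(t)|$ satisfies
$U(t)\le U(0)+\int_0^tLU(s)\,\dn s$. Iterate this $n$ times and use $U(s)\le2e^s$ and
$L1=2$. This gives
\[
  U(t)\le\sum_{k<n}\frac{t^k}{k!}L^kU(0)+2e^t\frac{(2t)^n}{n!}.
\]
Now let $n\to\infty$.
\end{proof}

\subsection{Linearization at the origin}

\begin{lemma}\label{lem.linear}
Let $f$ be a solution with $|1-f_0|\le A|\xi|^\alpha$, where $A\ge2$. Then for all $t\ge0$,
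\[
  \big|1-f(t)-S_t(1-f_0)\big|\le\frac{A^2}\kappa|\xi|^\beta .
\]
\end{lemma}

\begin{proof}
Let $w=1-f$. Lemma \ref{lem.compare} with $g\equiv1$ and \eqref{decay} give
$|w(s)|\le A|\xi|^\alpha$ for all $s$. Since also $|w(s)|\le2$ and $\beta/2<\alpha$, we get
$|w(s)|\le A|\xi|^{\beta/2}$. Duhamel's formula for \eqref{weq} in $\CX$, together with
\eqref{quad} and \eqref{decay}, now yields
\[
  |w(t)-S_tw(0)|=\Big|\int_0^tS_{t-s}Q[w(s)]\,\dn s\Big|
  \le A^2|\xi|^\beta\int_0^te^{-\kappa(t-s)}\,\dn s .\qedhere
\]
\end{proof}

\subsection{Averaging over directions}

\begin{lemma}\label{lem.average}
Let $h(\rho\sigma)=\rho^\alpha\psi(\sigma)$, where $\psi$ is continuous on $\sphere$, and
let $c=\int\psi\,\dn\uuu$. Then there is a function $\eta$ with $\eta(t)\to0$ as
$t\to\infty$ such that
\[
  \big|S_th-c|\xi|^\alpha\big|\le\eta(t)|\xi|^\alpha .
\]
\end{lemma}

\begin{proof}
For $F\in C(\sod)$ write $F_R(O)=F(OR)$ and $KF=\int F_R\,\pb(\dn R)$. The function
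$F(O)=\psi(O\ee)$ has Haar mean $c$, and \eqref{xipm} gives
$L^nh(\rho O\ee)=\rho^\alpha K^nF(O)$. So it suffices to prove that $e^{t(K-1)}F$ converges
uniformly to the Haar mean of $F$, for every $F\in C(\sod)$.

The operators $e^{t(K-1)}$ fix constants and do not increase the supremum norm. By the
Weierstrass theorem we may therefore assume that $F$ belongs to the space $V$ of functions
on $\sod$ that have mean zero and are real polynomials of degree at most $m$ in the matrix
entries, for some $m$. This space is finite dimensional. It is invariant under each map
$F\mapsto F_R$, hence under $K$. In $L^2$ of the Haar measure we have $\|F_R\|=\|F\|$, so
\[
  \langle F-KF,F\rangle=\frac12\int\|F_R-F\|^2\,\pb(\dn R).
\]
If this vanishes, the closed subgroup $\{R:F_R=F\}$ carries $\pb$. By (H3) it is all of
$\sod$, so $F$ is constant and thus zero. The quadratic form is therefore positive definite
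on $V$, that is, at least $\theta\|F\|^2$ for some $\theta>0$. It follows that
$\|e^{t(K-1)}F\|\le e^{-\theta t}\|F\|$. As all norms on $V$ are equivalent, the
convergence is uniform.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\subsection{Convergence in Fourier variables}

\begin{proposition}\label{prop.conv}
Let $f$ be a solution of \eqref{fourier} such that
\begin{equation}\label{profile}
  \lim_{\rho\downarrow0}\frac{1-f_0(\rho\sigma)}{\rho^\alpha}=\psi(\sigma)
  \qquad\text{uniformly in }\sigma\in\sphere ,
\end{equation}
and suppose that $c=\int\psi\,\dn\uuu\ge0$. Then
$\sup_{\xi\ne0}|f(t,\xi)-\Phi_c(\xi)|/|\xi|^\alpha\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The uniform limit $\psi$ is continuous. Put $h(\rho\sigma)=\rho^\alpha\psi(\sigma)$ and fix
$\eps>0$. By \eqref{profile} and $|f_0|\le1$, there are constants $A\ge2$ and $b$ with
\[
  |1-f_0|\le A|\xi|^\alpha,\qquad|1-f_0-h|\le\eps|\xi|^\alpha+b|\xi|^\beta .
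\]
Consider the five functions
\[
  1-f(t),\qquad S_t(1-f_0),\qquad S_th,\qquad c|\xi|^\alpha,\qquad1-\Phi_c .
\]
Their consecutive differences are bounded by Lemma \ref{lem.linear}, by \eqref{decay}, by
Lemma \ref{lem.average} and by \eqref{Phi}, in this order. Adding the four bounds gives
\[
  |f(t)-\Phi_c|\le(\eps+\eta(t))|\xi|^\alpha+B|\xi|^\beta,
\]
where $B=A^2/\kappa+b+Cc^\gamma$ does not depend on $t$. Now apply Lemma \ref{lem.compare}
to the solutions $f(t+\cdot)$ and $\Phi_c$, and use \eqref{decay} once more:
\[
  |f(2t)-\Phi_c|\le S_t|f(t)-\Phi_c|
  \le(\eps+\eta(t))|\xi|^\alpha+Be^{-\kappa t}|\xi|^\beta .
\]
As $\eps$ is arbitrary, $|f(2t)-\Phi_c|/|\xi|^\alpha$ tends to zero uniformly on
$0<|\xi|\le s$, for each $s$. On $|\xi|>s$ it never exceeds $2s^{-\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
Let $f_0=\hat\mu_0$. We use the expansion
\[
  \rho^{-\alpha}\big(1-f_0(\rho\xi)\big)=\Psi_\rho(\xi)-i\tau_\rho\cdot\xi
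\]
from Lemma \ref{lem.nda} in the Appendix. If the vectors $\tau_\rho$ converge to some
$\tau$, then \eqref{profile} holds with $\psi(\sigma)=\Psi(\sigma)-i\tau\cdot\sigma$, and
the mean of $\psi$ is the constant \eqref{c}.

\smallskip
\textbf{Step 1: convergence.}
Under the hypotheses of the theorem, $\tau_\rho$ converges by Lemma \ref{lem.nda}(ii).
Proposition \ref{prop.conv} and L\'evy's continuity theorem give the asserted convergence.

\smallskip
\textbf{Step 2: stationary solutions.}
Let $\mu_0$ be stationary, in the NDA, and centered if $\alpha>1$. If $\tau_\rho$
converges, Proposition \ref{prop.conv} forces $f_0=\Phi_c$. This settles $\alpha\ne1$, and
also $\alpha=1$ under \eqref{alpha1}.

It remains to see that for $\alpha=1$ stationarity can replace \eqref{alpha1}. Let
$w=1-f_0$. By \eqref{weq}, \eqref{quad} and Lemma \ref{lem.nda}(iii), we have
$|(1-L)w|\le A^2|\xi|^\beta$. Since $L$ commutes with dilations,
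\[
  \big|(1-L)(\Psi_\rho-i\tau_\rho\cdot\xi)\big|\le A^2\rho^{\beta-1}|\xi|^\beta\to0
  \qquad(\rho\downarrow0).
\]
The term $(1-L)\Psi_\rho$ converges pointwise, by Lemma \ref{lem.nda}(i), (iii) and
dominated convergence. Hence so does $(1-L)(\tau_\rho\cdot\xi)$. Its value at $O\ee$ is
$\tau_\rho\cdot Oz$, where $z=\int(\ee-R\ee)\,\pb(\dn R)$. By (H3) the stabilizer of $\ee$
does not carry $\pb$, so $z\cdot\ee>0$. The vectors $Oz$ therefore span $\R^d$, and
$\tau_\rho$ converges. \qed

\appendix

\section{Characteristic functions in the domain of attraction}\label{app}

A law $\mu_0$ lies in the NDA of an $\alpha$-stable law if, for i.i.d.\ vectors $X_j$ with
law $\mu_0$ and suitable $a_n\in\R^d$, the sums $n^{-1/\alpha}(X_1+\dots+X_n)-a_n$ converge
in distribution to that law. Its L\'evy measure $\phi$ is homogeneous,
$\phi(sD)=s^{-\alpha}\phi(D)$, so it vanishes on the sets $\{|y|=s\}$ and $\{|y_j|=s\}$ for
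$s>0$. We use the following classical fact \cite{AG,MS}.

\smallskip
\noindent\emph{If $\mu_0$ lies in the NDA, then for every Borel set $D$ at positive
distance from the origin with $\phi(\partial D)=0$,}
\begin{equation}\label{tails}
  \nu_\rho(D):=\rho^{-\alpha}\mu_0\{v:\rho v\in D\}\to\phi(D)\qquad\text{as }\rho\downarrow0 .
\end{equation}
Consequently $\int g\,\dn\nu_\rho\to\int g\,\dn\phi$ for every bounded Borel function $g$
that vanishes near the origin and is continuous $\phi$-almost everywhere.

\begin{lemma}\label{lem.nda}
Let $\mu_0$ lie in the NDA of an $\alpha$-stable law with L\'evy measure $\phi$, and let it
be centered if $\alpha>1$. Then
$\rho^{-\alpha}(1-\hat\mu_0(\rho\xi))=\Psi_\rho(\xi)-i\tau_\rho\cdot\xi$ for continuous
functions $\Psi_\rho$ and vectors $\tau_\rho\in\R^d$ with the following properties.
\begin{itemize}
\item[(i)] As $\rho\downarrow0$, $\Psi_\rho$ converges locally uniformly to a function
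  $\Psi$ whose mean over $\sphere$ is \eqref{c}.
\item[(ii)] If $\alpha\ne1$, then $\tau_\rho=0$. If $\alpha=1$ and \eqref{alpha1} holds,
  then $\tau_\rho$ converges.
\item[(iii)] If $\alpha=1$, there is a constant $A$, independent of $\rho$, with
  $|\Psi_\rho|\le A(1+|\xi|^\beta)$ and $|1-\hat\mu_0|\le A|\xi|^{\beta/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
In the cases $\alpha<1$, $\alpha=1$ and $\alpha>1$, let $\chi(y)$ be $0$, $\one_{|y|\le1}$
and $1$, and let $(p,q)$ be $(0,1)$, $(0,2)$ and $(1,2)$, respectively. Thus $p<\alpha<q$.
The claimed identity holds with
\[
  k(\xi,y)=1-e^{i\xi\cdot y}+i\,\xi\cdot y\,\chi(y),\qquad
  \Psi_\rho(\xi)=\int k(\xi,y)\,\nu_\rho(\dn y),\qquad
  \tau_\rho=\int y\,\chi(y)\,\nu_\rho(\dn y).
\]
By \eqref{tails}, $s^\alpha\mu_0\{|v|>s\}$ is bounded in $s>0$. Hence
\begin{equation}\label{tailbound}
  \nu_\rho\{|y|>s\}\le Cs^{-\alpha}\qquad\text{for all }\rho,s>0,
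\end{equation}
and $\phi$ obeys the same bound.

(i) Put $\Psi(\xi)=\int k(\xi,y)\,\phi(\dn y)$, and let $\xi$ range over a bounded set.
Then $|k|\le C'\min(|y|^p,|y|^q)$. By \eqref{tailbound}, the regions $|y|\le\eps$ and
$|y|>1/\eps$ contribute $O(\eps^{q-\alpha}+\eps^{\alpha-p})$ to $\Psi_\rho$ and to $\Psi$,
uniformly in $\rho$ and $\xi$. On the shell between them, $k$ is bounded, $\phi$-almost
everywhere continuous in $y$, and Lipschitz in $\xi$ uniformly in $y$. So the integrals
over the shell converge by \eqref{tails}, uniformly in $\xi$. This proves the convergence.

The imaginary part of $\Psi$ is odd. By the homogeneity of $\phi$, its real part at
$\sigma\in\sphere$ is
\[
  \int(1-\cos(\sigma\cdot y))\,\phi(\dn y)
  =\phi\{|\sigma\cdot y|>1\}\int_0^\infty\frac{\alpha(1-\cos s)}{s^{1+\alpha}}\,\dn s
  =\frac{\pi\,\phi\{|\sigma\cdot y|>1\}}{2\Gamma(\alpha)\sin(\pi\alpha/2)} .
\]
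Averaging over $\sigma$ gives \eqref{c}.

(ii) The case $\alpha\ne1$ is immediate. For $\alpha=1$, condition \eqref{alpha1} along the
$j$th axis, with $s=1/\rho$, shows that $\int y_j\one_{-1<y_j\le1}\,\nu_\rho(\dn y)$
converges. This integral differs from the $j$th coordinate of $\tau_\rho$ by the integral
of $y_j(\one_{-1<y_j\le1}-\one_{|y|\le1})$. The latter function is bounded, vanishes for
$|y|<1$ and is continuous $\phi$-almost everywhere, so its integral converges as well.

(iii) Here $1<\beta<2$. We have $|k|\le2|\xi|^\beta|y|^\beta$ for $|y|\le1$ and $|k|\le2$
for $|y|>1$, so \eqref{tailbound} gives the first bound. The second follows from
$|1-e^{ix}|\le2|x|^{\beta/2}$, because $\int|v|^{\beta/2}\mu_0(\dn v)$ is finite by
\eqref{tailbound} with $\rho=1$.
\end{proof}

\end{document}
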